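# Vortex ground states of nonlocal Gross–Pitaevskii equations: existence at every density, quantization and rigidity of the fluid phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite ground states of the Gross–Pitaevskii equation with a general superstable interaction. Lewin and Nam constructed a vortex ground state in dimension two at low density. We remove both restrictions: vortex ground states exist in every dimension $d\ge2$ and at every density, including the supersolid regime. In the plane, there is one of degree one, and every ground state is either positive up to a phase or a vortex with compact zero set and nonzero degree. Below the freezing threshold, we prove that the only real-valued ground states are the constants, in any dimension, and that planar vortices have degree $\pm1$.

*Keywords:* Gross–Pitaevskii equation, nonlocal interaction, infinite ground states, vortices, supersolids.

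## 1 Introduction

### 1.1 The problem

In the mean-field approximation, a Bose gas filling the whole space is described by a bounded solution of
$$-\Delta u+(w*|u|^2)u=\mu u\quad\text{in }\mathbb R^d. \tag{1.1}$$
Here $w$ is the interaction, and the chemical potential $\mu>0$ fixes the density. Such solutions have infinite energy, but the energy of a local perturbation makes sense. Put $I(f,g)=\int f\,(w*g)$. If $v=u$ outside a bounded set, let
$$\mathcal F(v,u)=\int\big(|\nabla v|^2-|\nabla u|^2\big)+\int (w*|u|^2-\mu)\,\tau+\frac12 I(\tau,\tau),\qquad \tau=|v|^2-|u|^2 .$$
Following Lewin and Nam [LN], we call $u\in H^1_{\rm unif}(\mathbb R^d,\mathbb C)$ an *(infinite) ground state* if $\mathcal F(v,u)\ge0$ for every such $v\in H^1_{\rm unif}$. Both functions are required to have locally finite interaction energy, which is automatic for bounded functions.

The simplest solution is the constant $a=(\mu/\int w)^{1/2}$. By [LN], there is a threshold $\mu_c\in(0,\infty]$ such that $a$ is a ground state for $\mu<\mu_c$ (the *fluid phase*) and is not one for $\mu>\mu_c$. Moreover, $\mu_c<\infty$ exactly when $\widehat w$ changes sign. Above $\mu_c$, ground states oscillate everywhere in space and model a *supersolid* [PR]. Vortices have been observed experimentally in supersolids [C].

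For $w=\delta_0$ and $d=2$, the ground states are completely known. By results of Brezis, Merle and Rivière [BMR], Shafrir [Sh], Sandier [S1] and Mironescu [M], they are the constants and the radial vortices of degree $\pm1$. For general $w$, the closest results are those of [LN]. For $d=1$, every ground state is positive up to a phase. For $d=2$ and **small** $\mu$, there is a vortex ground state. For **small** $\mu$, the constant is the only real-valued ground state, up to sign.

The last two results concern the regime in which (1.1) is close to the local equation. To our knowledge, it has remained open whether vortex ground states exist at all densities, and whether the constant is unique in the whole fluid phase. We answer both questions. More precisely:

(i) we construct vortex ground states for all $\mu>0$ and $d\ge2$;

(ii) we describe all planar ground states, for all $\mu>0$;

(iii) we prove uniqueness of the constant, and quantization of the degree, for all $\mu<\mu_c$.

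### 1.2 Hypotheses and main results

We assume throughout the following conditions, which amount to Assumption 2.1 in [LN].

**(H0)** $w=\alpha\delta_0+w_0$, where $\alpha\ge0$ and $w_0\in L^1(\mathbb R^d)$ is real and even.

**(H1)** There are $s>d$ and $\kappa>0$ such that $w_0(x)\ge-\kappa(1+|x|)^{-s}$ for all $x$, and $w_0(x)\le\kappa|x|^{-s}$ for $|x|\ge\kappa$.

**(H2)** There are $\varepsilon,\ell>0$ such that $I(f,f)\ge\varepsilon\int(f*\mathbf 1_{B_\ell})^2$ for all $0\le f\in L^2(\mathbb R^d)$.

They imply $\int w>0$. Unless stated otherwise, constants depend only on $d$, $w$ and $\mu$. We will use the following facts.

**Theorem 1.1** ([LN, Lemma 2.3 and Theorem 2.5]). *Every ground state is a nonzero real analytic solution of (1.1), and satisfies $\|u\|_{W^{k,\infty}}\le C_k$ for all $k$. There is $c_0>0$ such that every nonnegative ground state satisfies $u\ge2c_0$. If $u$ is a real-valued ground state, then the quadratic form of $-\Delta+w*u^2-\mu$ is nonnegative on compactly supported Lipschitz functions.*

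#### 1.2.1 Existence results

**Theorem 1.2.** *Let $d\ge2$ and $\mu>0$. There is a ground state $u$ with $u(0)=0$, which is not a constant multiple of a real-valued function. It can be chosen so that:*

*(i) if $d=2$, then $|u|\ge c_0$ outside a disc, and $u$ has winding number one on large circles;*

*(ii) if $d\ge3$, the connected component of the origin in the zero set of $u$ is unbounded.*

Our a priori estimate (Proposition 2.2) borrows a maximum-point step from the method used by de Laire and López-Martínez [dLL] for one-dimensional dark solitons, which builds on an argument of Hamel and Ryzhik [HR]. At a maximum point of the density, the equation bounds the nonlocal term. This controls the local mass, and a linear comparison then gives a pointwise bound that is uniform along a family of solutions. One can therefore recenter the solutions at a point that prevents a trivial limit, and pass to the limit.

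We work with minimizers on large tori carrying one quantum of magnetic flux, a classical setting for Abrikosov lattices [O]. These minimizers must vanish, and their zeros cannot escape to a boundary. The negative part of $w$ is handled by a slowly varying weight, in the spirit of [R, LN].

#### 1.2.2 Structure of planar ground states

**Theorem 1.3.** *Let $d=2$ and $\mu>0$. There are constants $R_0,q_0$ with the following properties. Every ground state $u$ has a well-defined winding number $\deg u$ at infinity, with $|\deg u|\le q_0$, and:*

*(i) the set $\{|u|\le c_0\}$ is covered by $|\deg u|$ discs of radius $R_0$;*

*(ii) $\deg u=0$ if and only if $u$ is positive up to a constant phase;*

*(iii) if $\deg u\neq0$, then $c\log R\le\int_{B_R}\big(|\nabla u|^2-|\nabla|u||^2\big)\le C\log R$ for large $R$;*

*(iv) if $|y_n|\to\infty$, a subsequence of $u(\cdot+y_n)$ converges locally to a positive ground state, up to a constant phase.*

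For $\mu>\mu_c$, the modulus acts as an unknown oscillating medium, so the explicit energy expansions of Ginzburg–Landau theory [BBH] are unavailable. We use no information on this medium, such as periodicity. Our competitors essentially keep the modulus and change only the phase.

The logarithmic upper bound adapts an idea of Sandier [S1], together with the averaged projections of Hardt, Kinderlehrer and Lin [HKL]. The nested discs of Section 5 are related to the ball constructions in [J, S2]. The main step is to annihilate clusters of opposite degrees, using a fraction of the phase of $u$ itself as a test phase.

#### 1.2.3 The fluid phase

**Theorem 1.4.** *Let $0<\mu<\mu_c$.*

*(i) In every dimension $d\ge1$, the only real-valued ground states are $\pm a$.*

*(ii) If $d=2$, every nonconstant ground state satisfies $|u(x)|\to a$ as $|x|\to\infty$, and $\deg u=\pm1$.*

The range in (i) is optimal, except possibly for the endpoint. We do not prove uniqueness of the vortex, and we do not decide whether degrees $|\deg u|\ge2$ can occur for $\mu\ge\mu_c$.

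### 1.3 Examples and applications

Two standard models of supersolids are the soft-core and van der Waals potentials
$$w=\mathbf 1_{B_1},\qquad w(x)=(1+|x|^6)^{-1}. \tag{1.2}$$

**Corollary 1.5.** *Let $d\in\{2,3\}$ and let $w$ be as in (1.2), so that $\mu_c<\infty$. Then Theorem 1.2 holds for every $\mu>0$. If $d=2$ and $\mu>\mu_c$, the local limits at infinity of the vortex have nonconstant modulus.*

The Gaussian and nematic kernels of nonlocal optics are given, for $\lambda>0$, by
$$\widehat w(\xi)=e^{-\lambda^2|\xi|^2},\qquad \widehat w(\xi)=(1+\lambda^2|\xi|^2)^{-1}. \tag{1.3}$$

**Corollary 1.6.** *Let $d=2$ and let $w$ be as in (1.3). For all $\lambda,\mu>0$, every ground state is a constant of modulus $a$ or a vortex of degree $\pm1$, and both cases occur.*

**Organization of the paper.** Section 2 contains the a priori estimates, and Section 3 the limit of vanishing magnetic field. Real-valued ground states are studied in Section 4, planar vortices in Section 5, and the fluid phase in Section 6. The corollaries are proved in Section 7.

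## 2 A priori estimates

We write $\rho=|u|^2$ and $V=w*\rho$. Fix $\gamma\in(0,\min\{1,s-d\})$, and for $L\ge1$ set
$$G(x)=(1+|x|/L)^{-s}.$$

**Lemma 2.1.** *Let $\nu\ge0$ be a measure with $\nu(B(y,1))\le C(1+|y|)^{-s}$ for all $y$. Then, uniformly in $x$ and $L$,*
$$\int|G(x+y)-G(x)|\,d\nu(y)\le CL^{-\gamma}G(x).$$

*Proof.* The ratio $G(x+y)/G(x)$ lies between $(1+|y|/L)^{-s}$ and $(1+|y|/L)^{s}$. If $|x|\le L$ or $|x+y|\ge|x|/2$, it is also at most $2^s$. In these cases the integrand is at most $C(|y|/L)^\gamma G(x)$, and $|y|^\gamma$ is $\nu$-integrable.

In the remaining case, $|x|>L$, $|y|>|x|/2$ and $G(x+y)\ge G(x)$. The contribution is then at most $C|x|^{-s}\int G\le CL^{d-s}G(x)$. ∎

Let $d\ge2$ and $N\ge1$. Set
$$A(x)=2\pi N^{-2}x_1e_2,\qquad \nabla_A=\nabla-iA.$$
Let $H_N$ be the space of $u\in H^1_{\rm loc}(\mathbb R^d,\mathbb C)$ such that
$$u(x+Ne_1)=e^{2\pi ix_2/N}u(x),\qquad u(x+Ne_k)=u(x)\quad(k\ge2). \tag{2.1}$$
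For such $u$, both $\rho$ and $|\nabla_Au|$ are periodic. We define
$$F_N(u)=\int_{[0,N]^d}\Big(|\nabla_Au|^2+\frac12V\rho-\mu\rho\Big)\in(-\infty,+\infty].$$
The *magnetic translate* $u^y(x)=e^{-iA(y)\cdot x}u(y+x)$ satisfies $\nabla_Au^y(x)=e^{-iA(y)\cdot x}(\nabla_Au)(y+x)$.

**Proposition 2.2.** *The functional $F_N$ has a minimizer in $H_N$. Every minimizer is of class $C^1$, solves $-\nabla_A^2u+Vu=\mu u$, and satisfies*
$$\|u\|_\infty+\|\nabla_Au\|_\infty\le C,$$
*with $C$ independent of $N$.*

*Proof. Step 1: existence and regularity.* Apply (H2) to the restriction of $\min\{\rho,k\}$ to a cube made of $n^d$ periods. Letting $n\to\infty$ and then $k\to\infty$ gives $\int V\rho\ge cN^{-d}(\int\rho)^2$, with integrals over one period. Hence minimizing sequences are bounded in $H^1_{\rm loc}$.

The periodization of $w_-$ is bounded, so its contribution to $F_N$ is continuous under $L^2$ convergence. The contribution of $w_+$ is lower semicontinuous by Fatou's lemma. Thus a minimizer $u$ exists.

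The variations $(1+t\varphi)u$, with $\varphi$ real, smooth and periodic, give
$$\Delta\rho=2|\nabla_Au|^2+2(V-\mu)\rho \tag{2.2}$$
in the sense of distributions. If $2(V-\mu)\ge-K$ with $K>0$, then $\rho(x)\cosh(\sqrt K\,t)$ is subharmonic in $\mathbb R^{d+1}$. Therefore
$$\rho(x)\le C(K)\int_{B(x,1)}\rho. \tag{2.3}$$
Since $w_-*\rho$ is bounded, (2.3) shows that $u$ is bounded, for the moment not uniformly in $N$. The Euler–Lagrange equation follows, and $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$.

*Step 2: the maximum point.* The periodic function $G*\rho$ has a maximum point, which we take as the origin. Its Laplacian is continuous, and nonpositive at that point. By (2.2),
$$\int GV\rho\le\mu\int G\rho. \tag{2.4}$$
For $z\in\mathbb Z^d$, let $m_z$ be the integral of $\rho$ over $z+[0,1]^d$, and let $\Sigma=\sum_zG(z)m_z^2$. Symmetrizing, we have
$$\int GV\rho=I(\sqrt G\rho,\sqrt G\rho)+\frac12\iint w_0(x-y)\big(\sqrt{G(x)}-\sqrt{G(y)}\big)^2\rho(x)\rho(y).$$
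By (H2), the first term is at least $c\Sigma$, with $c$ independent of $L$. By (H1), the second is at least
$$-C\sum_{z,z'}(1+|z-z'|)^{-s}\Big(|G(z)-G(z')|+\frac{G(z)+G(z')}L\Big)m_zm_{z'}\ge-CL^{-\gamma}\Sigma .$$
Here we used $2m_zm_{z'}\le m_z^2+m_{z'}^2$, and Lemma 2.1 for the measure $\sum_z(1+|z|)^{-s}\delta_z$.

Fix $L$ large. Then (2.4) and the Cauchy–Schwarz inequality give
$$c\Sigma\le\mu\int G\rho\le C\mu\Sigma^{1/2}.$$
Hence $\max(G*\rho)=\int G\rho\le C\mu$.

*Step 3: pointwise bounds.* The integral of $\rho$ over every unit ball is now at most $C\mu$. By (H1), $V\ge-C\mu$, so (2.3) bounds $u$ independently of $N$. Interior elliptic estimates for $u^y$ in the unit ball then bound $\nabla_Au(y)$. ∎

## 3 The limit of vanishing magnetic field

**Lemma 3.1.** *Let each $u_n$ be a ground state, or a magnetic translate of a minimizer of $F_{N_n}$ with $N_n\ge n$. Then a subsequence converges in $C^1_{\rm loc}$ to a ground state.*

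*Proof.* We treat the magnetic case; the other is the same with $A=0$. Since $A\to0$ locally uniformly, Proposition 2.2 bounds $u_n$ in $W^{2,p}_{\rm loc}$. A subsequence converges in $C^1_{\rm loc}$ to a function $u\in W^{1,\infty}$, and $V_n\to V$ pointwise and boundedly.

Let $v$ be a competitor for $u$, and let $K$ be a compact set supporting $\varphi=v-u$. For large $n$, the function $u_n+\varphi$, extended by the appropriate twisted periodicity, is a competitor for $u_n$. With $\tau_n=|u_n+\varphi|^2-|u_n|^2$, we obtain
$$0\le\int\big(|\nabla_A(u_n+\varphi)|^2-|\nabla_Au_n|^2\big)+\int(V_n-\mu)\tau_n+\frac12I(\tau_n,\tau_n)+CN_n^{-s}\|\tau_n\|_1^2 .$$
The last term bounds the interaction between different periods. Since $|\tau_n|\le C\mathbf 1_K(1+|v|^2)$, dominated convergence gives $\mathcal F(v,u)\ge0$. ∎

**Lemma 3.2.** *Every continuous $u\in H_N$ has a zero. If $d\ge3$, it has a zero $y$ such that, for each $K<N/4$, the zero set contains a continuum in $\overline B(y,K)$ joining $y$ to $\partial B(y,K)$.*

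*Proof.* By (2.1), the restriction of $u$ to a plane parallel to $e_1,e_2$ is a section of a complex line bundle $\mathcal L$ of degree one over the torus $\mathbb T_N=\mathbb R^2/N\mathbb Z^2$. It must therefore vanish.

Let $d\ge3$, and let $Z$ be the zero set of $u$ in the slice $\mathbb T_N\times[0,N]$ where $x_k=0$ for $k\ge4$. Suppose that no component of $Z$ meets both $\{x_3=0\}$ and $\{x_3=N\}$. By Whyburn's separation lemma [W], $Z$ is a disjoint union of compact sets $Z_0$ and $Z_1$, where $Z_0$ misses the top and $Z_1$ misses the bottom. Choose a continuous real function $\lambda$ equal to $-1$ on $Z_0$ and the bottom, and to $1$ on $Z_1$ and the top.

Then $(u,\lambda)$ is a nowhere vanishing section of $\mathcal L\oplus\mathbb R$. The Euler number of its oriented orthogonal complement over $\mathbb T_N\times\{x_3\}$ is independent of $x_3$. At the two ends, the section is homotopic through nowhere vanishing sections to $(0,-1)$ and to $(0,1)$. So this number equals both $1$ and $-1$, a contradiction.

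Hence a component of $Z$ joins the two ends. Take $y$ in it with $y_3=N/2$. The component of $y$ in its intersection with $\overline B(y,K)$ reaches $\partial B(y,K)$. ∎

## 4 Real-valued ground states

**Proposition 4.1.** *In every dimension, a real-valued ground state has constant sign. In particular, it satisfies $|u|\ge2c_0$.*

*Proof.* Let $Q(f,g)=\int\nabla f\cdot\nabla g+(V-\mu)fg$, which is nonnegative by Theorem 1.1. By Kato's inequality,
$$\nu=\Delta u_+-(V-\mu)u_+=\Delta u_--(V-\mu)u_-$$
is a nonnegative measure. Fix $\psi_0\in C_c^\infty$, positive in $B_1$ and zero elsewhere. We claim that
$$\int\psi_0(\cdot-z)\,d\nu\ge c\quad\text{whenever }u(z)=0. \tag{4.1}$$
Otherwise, Lemma 3.1 produces a real ground state with $u(0)=0$ and $\nu=0$ in $B_1$. Then $u_\pm$ are nonnegative solutions of a linear equation in $B_1$ that vanish at the origin. They vanish in $B_1$ by the strong maximum principle, so $u\equiv0$ by analyticity. This contradicts Theorem 1.1.

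Suppose that the zero set $Z$ is nonempty, and set $m(R)=\min_\pm|\{\pm u>0\}\cap B_R|$. For $R\ge6$, let $z_1,\dots,z_n$ be a maximal $2$-separated subset of $Z\cap B_{R+1}$, and put $\psi=\sum_i\psi_0(\cdot-z_i)$. Take $\chi$ equal to $1$ on $B_{R+3}$, supported in $B_{2R}$, with $|\nabla\chi|\le C/R$.

Testing (1.1) with $\chi^2u_\pm$ gives $Q(\chi u_\pm,\chi u_\pm)=\int|\nabla\chi|^2u_\pm^2$. Also $Q(\psi,\psi)\le Cn$, and $Q(\chi u_\pm,\psi)\le-cn$ by (4.1). The Cauchy–Schwarz inequality for $Q$ yields
$$n\le CR^{-2}m(2R).$$

The function $f=\operatorname{sign}(u)\min\{1,\operatorname{dist}(\cdot,Z)\}$ is $1$-Lipschitz. In $B_R$, it equals $\pm1$ outside a set of measure at most $Cn$. The Poincaré inequality in $L^1(B_R)$ therefore gives
$$m(R)\le CRn\le CR^{-1}m(2R).$$
Since $m(R)\le CR^d$, iterating $d+1$ times shows that $m(R)\to0$ as $R\to\infty$. As $m$ is nondecreasing, $m\equiv0$. ∎

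*Proof of Theorem 1.2, except for (i).* Let $u_N$ minimize $F_N$, and let $y_N$ be the zero given by Lemma 3.2. By Lemma 3.1, a subsequence of $u_N^{y_N}$ converges to a ground state $u$ with $u(0)=0$. By Proposition 4.1, $u$ is not a multiple of a real function.

If $d\ge3$, a Hausdorff limit of the continua in Lemma 3.2 is a continuum of zeros of $u$ joining $0$ to $\partial B_K$. Since $K$ is arbitrary, (ii) follows. ∎

We define the *phase energy density*
$$j=|\nabla_Au|^2-|\nabla|u||^2,$$
with $A=0$ for ground states. Where $u=|u|e^{i\theta}\ne0$, we have $j=\rho|p|^2$ with $p=\nabla\theta-A$. The current $\rho p=\operatorname{Im}(\bar u\nabla_Au)$ is defined everywhere and satisfies $|\rho p|\le C\sqrt j$ a.e.

**Corollary 4.2.** *There are $\eta,N_0>0$ with the following property. If $u$ is a ground state, or a minimizer of $F_N$ with $N\ge N_0$, and $|u(x)|\le c_0$, then $\int_{B(x,1)}j\ge\eta$.*

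*Proof.* Otherwise, Lemma 3.1 gives a ground state with $|u(0)|\le c_0$ and $\operatorname{Im}(\bar u\nabla u)=0$ in $B_1$. Its phase is constant on some open set. By analyticity, it is a multiple of a real function, which contradicts Proposition 4.1. ∎

## 5 Analysis of planar vortices

In this section $d=2$. The function $u$ is either a ground state, in which case $N=\infty$ and $A=0$, or a minimizer of $F_N$ with $N\ge N_0$ large, regarded as a section over $\mathbb T_N$. All constants are independent of $u$ and $N$.

When working in a disc centered at $x$, we replace $u$ by $u^x$. This does not change $\rho$, $p$, $j$ or winding numbers, and it gives $|A|\le2\pi R/N^2$ on a disc of radius $R$. We set
$$\mathcal B=\{|u|\le c_0\},\qquad J(x,R)=\int_{B(x,R)}j,$$
and write $J(R)$ when the center is clear. If $\partial B(x,r)$ misses $\mathcal B$, we denote by $\deg(x,r)$ the winding number of $u$ on this circle.

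The potential part of the energy is Lipschitz with respect to the $L^1$ norm on bounded densities. Hence every competitor $v$ with $|v|\le|u|$ satisfies
$$\int\big(|\nabla_Av|^2-|\nabla_Au|^2\big)\ge-C\,\big|\{|v|\ne|u|\}\big|. \tag{5.1}$$
Expanding the squares, we obtain, for $|k|\le1$ and real $\varphi$,
$$|\nabla_A(k|u|)|^2-|\nabla_Au|^2\le-j+C|\nabla_Ak|^2+C\mathbf 1_{\{|k|<1\}}, \tag{5.2}$$
$$|\nabla_A(e^{-i\varphi}u)|^2-|\nabla_Au|^2=\rho|\nabla\varphi|^2-2\rho p\cdot\nabla\varphi. \tag{5.3}$$

### 5.1 Growth of the phase energy

**Lemma 5.1.** *We have $J(x,R)\le C\log R$ for $2\le R\le N/4$. If $N<\infty$, then $\int_{\mathbb T_N}j\le C\log N$.*

*Proof. Step 1: the torus.* Fix a smooth $k_1\in H_1$ with a single nondegenerate zero in each period, and put
$$k(x)=\frac{k_1(x/N)}{\max\{|k_1(x/N)|,1/N\}}.$$
Then $k\in H_N$. Over one period, $\int|\nabla_Ak|^2\le C\log N$ and $|\{|k|<1\}|\le C$. The second assertion follows from (5.1) and (5.2) with $v=k|u|$. It implies the first one for $R\ge N^{1/3}$.

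*Step 2: a difference inequality.* We claim that, for $7\le h\le R\le N/8$,
$$J(R)\le C_1\log R\,\big(J(R+h)-J(R)+R/h\big). \tag{5.4}$$
Write $D=J(R+h)-J(R)$ and $S=\{R+3\le|x|\le R+h-3\}$. Let $\zeta=\min\{1,\operatorname{dist}(\cdot,\mathcal B\cap S)\}$. If $\zeta(x)<1$, then $J(x,2)\ge\eta$ by Corollary 4.2. So Fubini's theorem gives $|\{\zeta<1\}|\le CD$.

Let $\omega=u/\max\{|u|,c_0\}$, so that $|\nabla\omega|^2\le C(j+|A|^2+\mathbf 1_{\mathcal B})$. Let $\chi$ be radial, increasing from $0$ to $1$ across $S$, with $|\nabla\chi|\le C/h$. The map $g=\chi\omega+1-\chi$ takes values in the closed unit disc, and
$$\int_S|\nabla g|^2\le C(D+R/h).$$

For $y\in B_{1/2}$, let $P_y(z)$ be the point where the ray from $y$ through $z$ meets the unit circle. Put $\Psi_y(z)=\min\{1,R|z-y|\}P_y(z)$. This map is the identity on the unit circle, and its derivative is at most $C\min\{R,|z-y|^{-1}\}$. Averaging over $y$, we find a value of $y$ for which
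$$\int_S|\nabla\Psi_y(g)|^2\le C\log R\,(D+R/h),\qquad \big|S\cap\{|\Psi_y(g)|<1\}\big|\le C.$$

Define $v=\zeta\Psi_y(g)|u|$ in $B_{R+h-3}$ and $v=\zeta u$ outside. The two definitions agree on the circle, because there either $\zeta=0$ or $g=u/|u|$. Outside the disc, $|\nabla_Av|^2-|\nabla_Au|^2\le C\mathbf 1_{\{\zeta<1\}}$. Inside, we use (5.2) with $k=\zeta\Psi_y(g)$, and $\int_{B_{2R}}|A|^2\le C$. Then (5.1) gives (5.4).

*Step 3: iteration.* We may assume $C_1\ge1$. Since $j$ is bounded, (5.4) with $h=7$ gives $J(R)\le C_2R\log R$. Put $K=\max\{2C_1,7C_2\}$.

Suppose that $J(R)\ge K\log R$. Then $h=KR\log R/J(R)$ lies in $[7,R]$. With $R'=R+h$, (5.4) yields $J(R')\ge J(R)\big(1+(2C_1\log R)^{-1}\big)$. Consequently,
$$\frac1{J(R)}-\frac1{J(R')}\ge\frac1{3C_1J(R)\log R},\qquad \frac1{\log R}-\frac1{\log R'}\le\frac K{J(R)\log R}.$$
Thus $\Phi(R)=1/\log R-3C_1K/J(R)$ satisfies $\Phi(R')\ge\Phi(R)$.

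Assume that $J(r)\ge6C_1K\log r$ for some $r\in[7,N^{1/3}]$. Then $\Phi(r)\ge1/(2\log r)$. Any radius $R\ge r$ with $\Phi(R)\ge1/(2\log r)$ satisfies $J(R)\ge K\log R$ and $R\le r^2\le N/8$. So the step $R\mapsto R'$ can be repeated indefinitely without exceeding $r^2$. This is impossible, since $h\ge7$. ∎

**Lemma 5.2.** *Let $r\le N/4$, and suppose that $\partial B(x,r)$ misses $\mathcal B$. Then*
$$rJ'(r)\ge c\deg(x,r)^2.$$
*If $\deg(x,r)=0$, then $J(r)\le C\big(rJ'(r)+(r/N)^4\big)$.*

*Proof.* The circulation of $p$ along the circle is $2\pi\deg(x,r)-2\pi^2r^2/N^2$. Its absolute value is at least $\pi|\deg(x,r)|$, and the Cauchy–Schwarz inequality gives the first bound.

If the degree is zero, the phase $\theta$ is single-valued on the circle. Its harmonic extension $\varphi$ satisfies
$$\int_{B_r}|\nabla\varphi|^2\le r\int_{\partial B_r}|\nabla\theta|^2\le C\big(rJ'(r)+(r/N)^4\big).$$
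Apply (5.1) and (5.2) with $v=e^{i\varphi}|u|$ in the disc. ∎

We fix $c_1\le1/100$ so small that the term $C(r/N)^4$ in Lemma 5.2 is at most $\eta/2$ for $r\le c_1N$. By Corollary 4.2,
$$J(r)\le CrJ'(r)\quad\text{if }x\in\mathcal B,\ \ 1\le r\le c_1N,\ \ \deg(x,r)=0. \tag{5.5}$$

### 5.2 Clusters of vortices

A *dyadic annulus* about $x$ is a set $\{2^m\le|\cdot-x|\le2^{m+1}\}$ with $m\in\mathbb N$. The *logarithmic measure* of a set of radii is its measure for $dr/r$.

**Lemma 5.3.** *There are $R_1,n_0$ such that, for $x\in\mathcal B$ and $R_1\le R\le c_1N$, the following hold.*

*(a) $J(x,R)\ge c\log R$.*

*(b) A $\sqrt R$-separated subset of $\mathcal B\cap B(x,R)$ has at most $n_0$ points. If $N<\infty$, so does a $\sqrt N$-separated subset of $\mathcal B\subset\mathbb T_N$.*

*(c) At most $C\log\log R$ dyadic annuli about $x$ contained in $B(x,R)$ meet $\mathcal B$.*

*(d) The radii $r\in[1,R]$ with $\deg(x,r)=0$ have logarithmic measure at most $C\log\log R$.*

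*Proof.* (a) By Corollary 4.2 and Lemma 5.1, the set $\mathcal B\cap B(x,2r)$ is covered by $C\log(2r)$ discs of radius $2$, for $r\ge1$. Hence the radii in $[1,R]$ whose circle meets $\mathcal B$ have logarithmic measure at most $C\sum_m(m+1)2^{-m}\le C$. For all other radii, $rJ'(r)\ge c$, by Lemma 5.2 and (5.5). Integration gives (a).

(b) Apply (a) to the disjoint discs of radius $\sqrt R/2$, or $\sqrt N/2$, about the points. Compare the sum with Lemma 5.1.

(c) Choose one point of $\mathcal B$ in each dyadic annulus that meets $\mathcal B$ and has radii between $\sqrt R$ and $R$. The points from annuli of the same parity are $\sqrt R$-separated, so there are at most $2n_0$ such annuli. Repeat with $\sqrt R$ in place of $R$.

(d) By (5.5), this measure is at most $C\int_1^RJ'/J\le C\log(J(R)/\eta)$. ∎

We call a disc $B(x,r)$, with $r\le c_1N$, *clean* if
$$x\in\mathcal B\quad\text{and}\quad\mathcal B\cap B(x,10r)\subset B(x,r/10).$$

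**Lemma 5.4.** *There are $\Lambda$ and $R_2\ge R_1$ with the following property. Let $B(x,r)$ be clean, with $r\ge R_2$. Then $\mathcal B\cap B(x,r)$ is covered by finitely many clean discs $B(x_i,r')$, where*
$$x_i\in B(x,r/10),\qquad r/\Lambda\le r'\le r/1000,\qquad |x_i-x_k|\ge20r'\quad(i\ne k).$$
*Their degrees add up to $\deg(x,r)$.*

*If $N<\infty$, the whole set $\mathcal B\subset\mathbb T_N$ has such a covering, with $r=c_1N$ and $x_i\in\mathbb T_N$. In this case the degrees add up to $1$.*

*Proof.* Let $X$ be a maximal $\sqrt r$-separated subset of $\mathcal B\cap B(x,r)$. It has at most $n_0$ points. Hence some $r'=1000^{-m}r$, with $1\le m\le n_0^2+1$, is such that no distance between points of $X$ lies in $[r'/20,20r']$. Put $\Lambda=1000^{n_0^2+1}$, and take $R_2$ so large that $\sqrt r<r'/20$.

Being at distance less than $r'/20$ is an equivalence relation on $X$. Choose one point $x_i$ in each class. Every point of $\mathcal B\cap B(x,r)$ is within $\sqrt r$ of $X$, so it is within $r'/10$ of some $x_i$. The discs $B(x_i,r')$ are therefore clean and have the stated properties. The degrees add up because $u$ does not vanish between the circles.

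On the torus, argue in the same way with a maximal $\sqrt N$-separated set, and recall that $\mathcal L$ has degree one. ∎

We call these discs the *children* of $B(x,r)$, or of $\mathbb T_N$. The centers of two children of the same parent are at distance at most $\Lambda r'/c_1$.

Consider a *chain* of clean discs $B(x_0,r_0),\dots,B(x_m,r_m)$, each a child of the preceding one, and call $y=x_m$ its *end point*. By cleanness, $y\in B(x_i,r_i/10)$ for every $i$, so $\deg(y,r_i)=\deg(x_i,r_i)$. Since $r_i/r_{i+1}\le\Lambda$, we obtain the following property.

**(P)** Let an annulus centered at $y$ miss $\mathcal B$, and have radii in $[r_m,r_0]$ with ratio at least $\Lambda$. Then its degree equals the degree of one of the discs of the chain.

### 5.3 Annihilation of opposite degrees

**Lemma 5.5.** *Let $2\le r\le c_1N$ and $19r\le|y_+-y_-|\le Mr$. Let $\vartheta_\pm$ be the polar angle about $y_\pm$, and put $\varphi_\pm=\vartheta_\pm+f_\pm$, where $f_\pm$ is real, Lipschitz, constant in $B(y_\pm,1)$ and zero on $\partial B(y_\pm,r)$. Then*
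$$\sum_\pm\int_{1<|x-y_\pm|<r}\big(\rho|\nabla\varphi_\pm|^2\mp2\rho p\cdot\nabla\varphi_\pm\big)\ge-C(M)\sqrt{\log r}.$$

*Proof.* Let $T$ be the $2r$-neighborhood of a shortest segment joining $y_+$ and $y_-$. If $N<\infty$, it is embedded in the torus. Define
$$k=\min\{1,|x-y_\pm|\}\,e^{\mp i\varphi_\pm}\ \text{ in }B(y_\pm,r),\qquad k=1\ \text{ outside }T.$$
The degrees on the two circles are opposite. Hence $k$ extends to the rest of $T$ as a map into the unit circle, with Dirichlet energy at most $C(M)$, by scaling.

Apply (5.1) to $v=ku$, using (5.3) outside the two unit discs. These discs contribute at most $C$. The region of $T$ outside the discs $B(y_\pm,r)$ contributes at most
$$C(M)\Big(1+\Big(\int_Tj\Big)^{1/2}\Big)\le C(M)\sqrt{\log r},$$
by Lemma 5.1. ∎

**Proposition 5.6.** *There is $R_3$ such that two children of the same parent, of radius $r\ge R_3$, cannot have degrees of strictly opposite signs.*

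*Proof.* Suppose that they do, and put $t=\log r$, which we take large. A clean disc of positive degree and radius at least $R_2$ has a child of positive degree. So the positive disc starts a chain of discs of positive degree, ending with a radius less than $R_2$. Let $y_+$ be its end point. Define $y_-$ in the same way, with negative degrees. We construct test phases that violate Lemma 5.5, starting with $\varphi_+$.

*Step 1: choice of annuli.* Consider the dyadic annuli about $y_+$ with radii in $[R_2,r]$. By Lemma 5.3(c), all but $C\log t$ of them miss $\mathcal B$. These form at most $C\log t$ maximal runs of consecutive annuli. We keep only the runs containing at least $4\sqrt t$ annuli. By (P), $u$ has a degree $q\ge1$ on each of them, which may depend on the run.

Since $J(y_+,r)\le Ct$, we can choose in each such run two radii $\varrho_1<\varrho_2$ with
$$\varrho_iJ'(\varrho_i)\le C\sqrt t\qquad(i=1,2). \tag{5.6}$$
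We take them among the first and the last $\lceil\sqrt t\rceil+1$ annuli of the run respectively, avoiding the two extreme annuli. We call $\{\varrho_1<|x-y_+|<\varrho_2\}$ an *active* annulus.

Let $E$ be the part of $B(y_+,r)\setminus B(y_+,1)$ outside the active annuli. Its set of radii has logarithmic measure at most $C\sqrt t\log t$. In particular, the active radii have logarithmic measure at least $t/2$.

*Step 2: the test phase.* On an active annulus, $\theta/q-\vartheta_+$ is single-valued. We let $f_+$ be this function plus a constant. On the two adjacent annuli, with radii in $[\varrho_1/2,\varrho_1]$ and $[\varrho_2,2\varrho_2]$, we interpolate linearly in the radius between the boundary values of $f_+$ and their mean. On the remaining annuli and the central disc, we take $f_+$ constant. The constants are chosen from the outside inwards, so that $f_+$ is continuous and vanishes on $\partial B(y_+,r)$.

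By (5.6) and the Poincaré inequality on circles, each interpolation has Dirichlet energy at most $C\sqrt t$. Therefore $\int_E|\nabla\varphi_+|^2\le C\sqrt t\log t$. The Cauchy–Schwarz inequality and Lemma 5.1 then give
$$\int_E\big(\rho|\nabla\varphi_+|^2-2\rho p\cdot\nabla\varphi_+\big)\le Ct^{3/4}\log t .$$

*Step 3: the gain.* On an active annulus, $\nabla\varphi_+=(p+A)/q$. By convexity,
$$\rho|\nabla\varphi_+|^2-2\rho p\cdot\nabla\varphi_+=\rho\Big|\Big(1-\frac1q\Big)p-\frac Aq\Big|^2-j\le-\frac jq+C|A|^2 .$$
By Lemma 5.2, the integral of $j/q$ over this annulus is at least $c\log(\varrho_2/\varrho_1)$. Summing over the active annuli, we find that the term with $y_+$ in Lemma 5.5 is at most $-ct+Ct^{3/4}\log t$.

About $y_-$, the degrees are $-q$ with $q\ge1$, and we take $\varphi_-=-\theta/q+\text{const}$ on the active annuli. The same computation gives the same bound. This contradicts Lemma 5.5, with $M=\Lambda/c_1+1$, when $r$ is large. ∎

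**Proposition 5.7.** *There is $R_0$ such that, if $B(x,r)$ is clean and $r\ge R_0$, then $\deg(x,r)\ne0$ and $\mathcal B\cap B(x,r)$ is covered by $|\deg(x,r)|$ discs of radius $R_0$. If $N<\infty$ is large, then $\mathcal B\subset\mathbb T_N$ is contained in one disc of radius $R_0$.*

*Proof.* Put $R_*=\max\{R_2,\Lambda R_3\}$. By Proposition 5.6, if a clean disc of radius at least $R_*$ has degree zero, so do all its children.

Suppose that $B(x,r)$ is clean and has degree zero. It then starts a chain of discs of degree zero, ending with a radius less than $R_*$. Let $y$ be the end point. By (P) and Lemma 5.3(c), the radii $\varrho\in[1,r]$ with $\deg(y,\varrho)=0$ have logarithmic measure at least $\log r-C\log\log r$. This contradicts Lemma 5.3(d) if $r\ge R_4$, for a suitable $R_4\ge R_*$.

Set $R_0=\Lambda R_4$. For a clean disc of radius at least $R_0$, the children have nonzero degrees, all of the same sign. The absolute value of its degree is thus the sum of the absolute values of theirs. We subdivide repeatedly until all radii are less than $R_0$. The number of final discs is at most $|\deg(x,r)|$.

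The same argument applies to $\mathbb T_N$, whose total degree is one. ∎

*Proof of Theorem 1.2(i).* Let $u_N$ minimize $F_N$, and let $u_N(y_N)=0$. By Proposition 5.7, $|u_N^{y_N}|>c_0$ for $2R_0\le|x|\le N/4$, and the winding number on these circles is one. Both properties, with a weak inequality, pass to the limit given by Lemma 3.1. ∎

*Proof of Theorem 1.3.* Suppose first that $\mathcal B$ is empty. Then all degrees vanish, and Lemma 5.2 gives $J(r)\le CrJ'(r)$ for all $r$. Unless $J\equiv0$, this forces $J$ to grow like a positive power of $r$, contrary to Lemma 5.1. Hence $j\equiv0$, and $u$ is positive up to a constant phase.

Suppose now that $\mathcal B$ is nonempty, say $0\in\mathcal B$. By Lemma 5.3(c), the radii $r\in[\sqrt R,R]$ for which $B(0,r)$ is clean have logarithmic measure at least $\frac13\log R$, when $R$ is large. By Lemmas 5.1 and 5.2, one of them satisfies $|\deg(0,r)|\le q_0$, where $q_0$ is a constant.

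Proposition 5.7 then covers $\mathcal B\cap B(0,r)$ by at most $q_0$ discs of radius $R_0$, for arbitrarily large $r$. So $\mathcal B$ is bounded. All large discs about the origin are therefore clean and have the same degree $\deg u$, with $|\deg u|\le q_0$.

Proposition 5.7 now gives (i) and $\deg u\neq0$, which completes (ii). Assertion (iii) follows from Lemmas 5.1 and 5.3(a). Finally, by Lemma 3.1 and (i), a local limit of $u(\cdot+y_n)$ is a ground state without zeros. It has degree zero, and (iv) follows from (ii). ∎

## 6 Rigidity of the fluid phase

For real-valued $v$, we write $\sigma_v=v^2-a^2$. Since $\mu=a^2\int w$,
$$\mathcal F(v,u)=\int\big(|\nabla v|^2-|\nabla u|^2\big)+\frac12I(\sigma_v-\sigma_u,\sigma_v+\sigma_u). \tag{6.1}$$

**Lemma 6.1.** *Let $\mu<\mu_c$ and $M>0$. If $v$ is real and Lipschitz, $|v|\le M$, and $v-a$ has compact support, then*
$$\mathcal F(v,a)\ge c(M)\int\big(|\nabla v|^2+\sigma_v^2\big).$$

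*Proof.* Choose $\lambda\in(0,1)$ with $\mu/\lambda<\mu_c$. The constant $a/\sqrt\lambda$ is a ground state for the chemical potential $\mu/\lambda$. Comparing it with $v/\sqrt\lambda$ gives
$$\lambda\int|\nabla v|^2+\frac12I(\sigma_v,\sigma_v)\ge0,$$
so that $\mathcal F(v,a)\ge(1-\lambda)\int|\nabla v|^2$.

The function $\widehat w$ is bounded, continuous and positive at the origin. Hence $\widehat w(\xi)\ge c-C|\xi|^2$, and
$$c\int\sigma_v^2\le I(\sigma_v,\sigma_v)+C\int|\nabla\sigma_v|^2\le2\mathcal F(v,a)+CM^2\int|\nabla v|^2 .$$
The two estimates give the result. ∎

*Proof of Theorem 1.4(i).* By Proposition 4.1, we may assume $u>0$. Put $\sigma=\sigma_u$ and $e=|\nabla u|^2+\sigma^2$.

For $R>0$, let $\chi$ be a $1$-Lipschitz cutoff, equal to $1$ on $B_R$ and to $0$ outside $B_{R+1}$. Let $S$ be the shell between these balls, and set
$$u_1=a+\chi(u-a),\qquad u_2=a+(1-\chi)(u-a).$$
We have $|u-a|+|\sigma_{u_1}|+|\sigma_{u_2}|\le C|\sigma|$. The functions $\sigma-\sigma_{u_1}-\sigma_{u_2}$ and $|\nabla u|^2-|\nabla u_1|^2-|\nabla u_2|^2$ are supported in $S$, and the second is bounded by $Ce$. Expanding (6.1), we obtain
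$$0\le\mathcal F(u_2,u)\le-\mathcal F(u_1,a)+C\int_Se+CX(R),$$
where
$$X(R)=\iint_{|x|\le R+1,\ |y|\ge R}|w|(x-y)\,|\sigma(x)||\sigma(y)|.$$
By Lemma 6.1,
$$\int_{B_R}e\le C\int_Se+CX(R). \tag{6.2}$$

Write $G(x)=\Gamma(|x|)$, and integrate (6.2) against $-\Gamma'(R)\,dR$. The left-hand side becomes $\int Ge$, which is finite because $e$ is bounded. The shell term is at most $CL^{-1}\int Ge$.

For this measure, the set of radii with $|x|-1\le R\le|y|$ has mass at most $|G(x)-G(y)|+CG(x)/L$. We use $2|\sigma(x)\sigma(y)|\le\sigma(x)^2+\sigma(y)^2$, and Lemma 2.1 with $\nu=|w|$. This bounds the last term by $CL^{-\gamma}\int G\sigma^2$. Altogether,
$$\int Ge\le CL^{-\gamma}\int Ge .$$
Taking $L$ large gives $e\equiv0$, that is, $u\equiv a$. ∎

*Proof of Theorem 1.4(ii).* Let $u$ be a nonconstant ground state. By part (i) and Theorem 1.3, $q=\deg u\ne0$ and $|u|\to a$ at infinity. After complex conjugation, we may assume $q\ge1$.

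Given $\delta>0$, choose $\varrho>1$ such that $\mathcal B\subset B_\varrho$ and $|\rho-a^2|\le\delta$ outside $B_\varrho$. For large $r$, apply Lemma 5.5 with $y_+=0$, $|y_-|=20r$ and $f_\pm=0$. Each of the two integrals of $\rho|\nabla\vartheta_\pm|^2$ is at most $2\pi(a^2+\delta)\log r+O(1)$.

In the integrals of $\rho p\cdot\nabla\vartheta_\pm$, we discard $B_\varrho$ and replace $\rho$ by $a^2$. By Lemma 5.1 and the Cauchy–Schwarz inequality, the error is at most $C\delta\log r+O(1)$. The circulation of $p$ is $2\pi q$ on the circles about $y_+$, and $0$ on those about $y_-$. Lemma 5.5 therefore yields
$$4\pi a^2(1-q)\log r+C\delta\log r\ge-C\sqrt{\log r}-O(1),$$
where $O(1)$ may depend on $\varrho$ but not on $r$. Letting $r\to\infty$ and then $\delta\to0$, we conclude that $q=1$. ∎

## 7 Proofs of the examples

All the potentials in (1.2) and (1.3) are even, nonnegative and integrable, and they satisfy (H1) in the dimensions considered. Each is bounded below by a positive constant on some ball $B_{2\ell}$. Hence $w\ge\varepsilon\,\mathbf 1_{B_\ell}*\mathbf 1_{B_\ell}$ for small $\varepsilon$, which implies (H2).

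*Proof of Corollary 1.5.* The Fourier transforms of these potentials change sign [LN], so $\mu_c<\infty$. Theorem 1.2 applies for every $\mu>0$. If $d=2$, the local limits at infinity are positive ground states up to a phase, by Theorem 1.3(iv). For $\mu>\mu_c$ they cannot be constant, since the only positive constant solution is $a$, which is not a ground state. ∎

*Proof of Corollary 1.6.* Since $\widehat w>0$, we have $\mu_c=\infty$. Theorem 1.4(ii) gives the classification. The constants of modulus $a$ are ground states, and Theorem 1.2(i) provides a vortex. ∎
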